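\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\title[An elementary example for augmented operators]{An elementary example of a surjective differential operator whose augmented operator is not surjective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kalmes proved that in every dimension $d\geq 3$ some hypoelliptic operator $P(D)$ is surjective on $\mathscr{D}'(X)$ but not on $\mathscr{D}'(X\times\R)$, for a suitable open $X\subset\R^d$. We give a direct proof. The operator is $\Box^2-\partial_d^3$, the set $X$ is the complement of a circular cone, and an explicit distribution is shown to lie outside the range by testing it against zero solutions given in closed form.
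\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\R^d$ be open, let $P$ be a non-zero polynomial in $d$ variables, and write $D_j=-i\partial_j$. Regarded as a polynomial in $d+1$ variables which does not depend on the last one, $P$ is denoted by $P^+$. The operator $P^+(D)$ on $\mathscr{D}'(X\times\R)$ is called the augmented operator of $P(D)$.

Must $P^+(D)$ be surjective whenever $P(D)$ is surjective on $\mathscr{D}'(X)$? This is \cite[Problem 9.1]{Bonet}. It arose in the work of Bonet and Doma\'nski on equations depending on a parameter, and it amounts to asking whether the kernel of a surjective $P(D)$ has the invariant $(P\Omega)$. The answer is yes for convex $X$ \cite{Bonet}, for elliptic $P$ \cite{Vogt,Bonet}, and for $d=2$ \cite{KalmesPlane}. Further positive results on $(P\Omega)$ and on the related invariant $(\Omega)$ can be found in \cite{Kalmes19,Debrouwere,Cias}.

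Kalmes \cite{Kalmes} showed that for each $d\geq 3$ the answer is no, even for hypoelliptic $P$. In his example, which builds on \cite[Example 6.4]{HoermanderSingular}, the complement of $X$ is a convex cone and $P$ is a perturbation of the fourth power of the wave polynomial. His proof uses localizations at infinity, H\"ormander's functionals $\sigma_P$ and $\sigma_P^0$, a comparison of $\sigma_P^0$ with the same functional for the principal part, and a criterion from \cite{KalmesPlane} for $X\times\R$ to be $P^+$-convex for singular supports. Behind this criterion lie \cite{Frerick} and the construction of solutions with prescribed singularities in \cite[Section 11.3]{Hoermander}. We are not aware of another proof.

In this note we prove Kalmes' theorem without any of these tools, for the operator
\[P(D)=\Box^2-\partial_d^3,\qquad \Box=\partial_d^2-\partial_1^2-\dots-\partial_{d-1}^2.\]
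Surjectivity of $P(D)$ follows from three textbook facts. Non-surjectivity of $P^+(D)$ requires only one explicit solution of the Helmholtz equation and the definition of a distribution.

The shape of the example, a perturbed power of the wave operator outside a cone, is taken from \cite{Kalmes}. That high frequency solutions of the Helmholtz equation violate H\"older type estimates was observed by John \cite{John}, and such estimates are linked to augmented operators by \cite{HoermanderSingular,Frerick}. Our Helmholtz solution comes from the classical one, $e^{ikr}/\sqrt{x_1+ix_2}$, by Deschamps' device \cite{Deschamps} of moving the centre to a complex point. Right-hand sides whose order increases towards the boundary were used by H\"ormander to prove the necessity of $P$-convexity for singular supports \cite[Section 10.7]{Hoermander}.

\section{Notation and auxiliary results}

We write $\|\varphi\|_{L,m}:=\max_{|\alpha|\leq m}\sup_L|\partial^\alpha\varphi|$, and omit $L$ if it is the whole space. Square roots are principal values. A hyperplane is {\it characteristic} for $P$ if the principal part of $P$ vanishes at its normal. The three facts we need are the following.

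\begin{itemize}
\item[(A)] $P$ is hypoelliptic if and only if $P^{(\alpha)}(\xi)/P(\xi)\to 0$ as $\xi\to\infty$ in $\R^d$, for every $\alpha\neq 0$ \cite[Section 11.1]{Hoermander}.
\item[(B)] $P(D)$ is surjective on $\mathscr{D}'(X)$ if $X$ is $P$-convex for supports and for singular supports \cite[Section 10.7]{Hoermander}. The second condition is automatic for hypoelliptic $P$. By \cite[Theorem 10.6.3]{Hoermander} the first one is equivalent to
\[\dist(\supp v,\R^d\setminus X)=\dist(\supp P(-D)v,\R^d\setminus X),\qquad v\in\mathscr{E}'(X).\]
\item[(C)] (Holmgren's theorem, \cite[Theorem 8.6.8]{Hoermander}.) Let $Y_1\subset Y_2$ be open convex sets such that every characteristic hyperplane which meets $Y_2$ also meets $Y_1$. If $v\in\mathscr{D}'(Y_2)$ solves $P(D)v=0$ and vanishes in $Y_1$, then $v=0$.
\end{itemize}

The next lemma is a routine consequence of (C); compare \cite[Theorem 13]{KalmesPlane}.

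\begin{lem}\label{convex}
If a non-empty closed convex set $F\subset\R^d$ meets every characteristic hyperplane of $P$, then $\R^d\setminus F$ is $P$-convex for supports.
\end{lem}

{\sc Proof.} For $0\neq v\in\mathscr{E}'(\R^d\setminus F)$ let $s:=\dist(\supp v,F)$ and $r:=\dist(\supp P(-D)v,F)$, so that $0<s\leq r$. Apply (C) to $P(-D)$ and the open convex sets $Y_1=\{\dist(\cdot,F)<s\}$ and $Y_2=\{\dist(\cdot,F)<r\}$. It shows that $v=0$ in $Y_2$, hence $s=r$.\hfill$\square$

\begin{prop}\label{beam}
On the strip $\{(x_1,x_2)\in\R^2;\,|x_1|<1\}$ define the smooth functions
\[p:=\sqrt{1+x_1+ix_2},\qquad q:=\sqrt{1-x_1+ix_2},\qquad \phi:=pq-1.\]
\begin{itemize}
\item[i)] For every $k\in\C$ the function $w:=e^{k\phi}/p$ satisfies $(\partial_1^2+\partial_2^2)w=-k^2w$ and $w(0)=1$.
\item[ii)] $\Re\phi\leq 0$, and $\Re\phi<0$ where $x_1\neq 0$.
\end{itemize}
\end{prop}

{\sc Proof.} i) Clearly $w(0)=1$. With $\partial_\pm:=\partial_1\pm i\partial_2$ we have $\partial_+p=\partial_-q=0$, $\partial_+q=-1/q$ and $\partial_-p=1/p$. Hence $\partial_+w=-ke^{k\phi}/q$ and $\partial_-\partial_+w=-k^2e^{k\phi}/p$.

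ii) The numbers $p$ and $q$ lie in the sector $|\arg z|<\pi/4$, and so does their sum. Thus $\Re\big((p+q)^{-2}\big)>0$. Since $p^2+q^2=2+2ix_2$ and $p^2-q^2=2x_1$,
\[\phi=ix_2-\frac{(p-q)^2}{2}=ix_2-\frac{2x_1^2}{(p+q)^2},\]
and the claim follows.\hfill$\square$

\section{The example}

We denote the points of $X\times\R$ by $(x,t)$ and write $x=(x_1,x')$, $e_1=(1,0,\dots,0)$, $e_d=(0,\dots,0,1)$.

\begin{theo}\label{main}
For $d\geq 3$ let $Q(\xi):=\xi_1^2+\dots+\xi_{d-1}^2-\xi_d^2$ and
\[P(\xi):=Q(\xi)^2+i\xi_d^3,\qquad X:=\{x\in\R^d;\,|x|+2x_1>0\}.\]
Then $P$ is hypoelliptic and $P(D):\mathscr{D}'(X)\to\mathscr{D}'(X)$ is surjective, but
\[f:=\sum_{\nu=2}^\infty\delta_{e_1/\nu}\otimes\delta_0^{(\nu)}\]
is not in the range of $P^+(D):\mathscr{D}'(X\times\R)\to\mathscr{D}'(X\times\R)$.
\end{theo}

The sum is locally finite in $X\times\R$, because $e_1/\nu\to 0\notin X$.\\

{\sc Proof.} {\it Step 1: $P$ is hypoelliptic.} For real $\xi$ we have $Q^2\leq|P|$ and $|\xi_d|^3\leq|P|$, so
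\[|\xi|^2=Q+2\xi_d^2\leq|P|^{1/2}+2|P|^{2/3}.\]
As $\xi\to\infty$ it follows that $|P|\to\infty$ and $|\xi|=O(|P|^{1/3})$. Every derivative $P^{(\alpha)}$ with $\alpha\neq0$ is therefore $O(|Q||\xi|+|\xi|^2)=O(|P|^{5/6})$, and (A) applies.

\medskip
{\it Step 2: $P(D)$ is surjective.} The set $F:=\R^d\setminus X$ is a closed convex cone containing the vectors $-e_1\pm\sqrt3\,e_d$. If $\xi\neq 0$ and $Q(\xi)=0$, then $\xi_d\neq 0$ and $|\xi_1|\leq|\xi_d|$. So $\langle\cdot,\xi\rangle$ has opposite signs at these two vectors and maps $F$ onto $\R$. Thus $F$ meets every characteristic hyperplane, and Lemma \ref{convex} and (B) give surjectivity.

\medskip
{\it Step 3: Zero solutions concentrated on $x_1=0$.} For $n\in\N$ put
\[k_n:=n\sqrt{1+e^{-i\pi/4}n^{-1/2}},\quad\text{so that}\quad (k_n^2-n^2)^2=-in^3\quad\text{and}\quad|k_n-n|\leq\sqrt n.\]
With $p$ and $\phi$ from Proposition \ref{beam} define
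\[u_n(x):=\frac{e^{k_n\phi(x_1,x_2)}}{p(x_1,x_2)}\,e^{-inx_d},\qquad x\in\R^d,\ |x_1|<1.\]
Then $u_n(0)=1$. Since $d\geq 3$, the variable $x_d$ is different from $x_1$ and $x_2$, so $\Box u_n=(k_n^2-n^2)u_n$ and
\[P(-D)u_n=(\Box^2+\partial_d^3)u_n=\big((k_n^2-n^2)^2+in^3\big)u_n=0.\]
Moreover $|e^{k_n\phi}|\leq e^{n\Re\phi+\sqrt n|\phi|}$, and differentiating $u_n$ produces only factors of polynomial growth in $n$. By Proposition \ref{beam} ii), for every compact $L\subset\{|x_1|<1\}$ and every $m$ there are $C,c>0$ such that for all $n$
\begin{equation}\label{estimates}
\|u_n\|_{L,m}\leq Ce^{C\sqrt n},\qquad\text{and}\qquad\|u_n\|_{L,m}\leq Ce^{-cn}\ \text{ if }x_1\neq0\text{ on }L.
\end{equation}

\medskip
{\it Step 4: $f$ is not in the range.} Suppose that $P^+(D)U=f$ with $U\in\mathscr{D}'(X\times\R)$. Choose $\chi\in\mathscr{D}(\R^{d-1})$ equal to $1$ near $0$. As $X$ contains every $x\neq 0$ with $x_1\geq 0$, the set
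\[K:=[0,1]\times\supp\nabla\chi\]
is a compact subset of $X$. Hence there is $m\geq 1$ such that $U$ has order at most $m$ on $K\times[-1,1]$. That is, $|\langle U,\varphi\rangle|\leq C\|\varphi\|_m$ for all test functions $\varphi$ supported in this set.

Now fix $j:=m+1$. Choose $\psi\in\mathscr{D}\big((\frac1{j+1},\frac1{j-1})\big)$ equal to $1$ near $1/j$, regarded as a function of $x_1$. The set $K':=\supp\psi'\times\supp\chi$ is compact in $X$, so $U$ has some finite order $l$ on $K'\times[-1,1]$. Put
\[v_n(x):=\chi(x')\,u_n(x-e_1/j),\qquad 0<x_1<1.\]
Then $\psi v_n\in\mathscr{D}(X)$, and we split
\[P(-D)(\psi v_n)=g_n+h_n,\qquad g_n:=\psi\,P(-D)v_n.\]
Since $P(-D)v_n=0$ wherever $\chi$ is locally constant, $g_n$ is supported in $\supp\psi\times\supp\nabla\chi\subset K$. By the Leibniz rule every term of $h_n$ contains a derivative of $\psi$, so $h_n$ is supported in $K'$, where $x_1\neq 1/j$. Therefore \eqref{estimates} yields
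\begin{equation}\label{gh}
\|g_n\|_m\leq Ce^{C\sqrt n},\qquad \|h_n\|_l\leq Ce^{-cn}.
\end{equation}

Finally choose $\theta\in\mathscr{D}((-1,1))$ with $\theta^{(j)}(0)=1$ and put $\theta_\lambda(t):=\theta(\lambda t)$ for $\lambda\geq 1$. Among the points $e_1/\nu$ only $e_1/j$ lies in the support of $\psi v_n$, and $\psi v_n$ equals $1$ there. Together with \eqref{gh} this gives
\[\lambda^{m+1}=|\langle f,\psi v_n\otimes\theta_\lambda\rangle|=|\langle U,(g_n+h_n)\otimes\theta_\lambda\rangle|\leq C\lambda^me^{C\sqrt n}+C\lambda^le^{-cn},\]
with $C,c>0$ independent of $n$ and $\lambda$. Taking $\lambda=\exp(n^{3/4})$ and dividing by $\lambda^{m+1}$ we obtain
\[1\leq C\exp(C\sqrt n-n^{3/4})+C\exp(l\,n^{3/4}-cn).\]
The right-hand side tends to $0$ as $n\to\infty$, a contradiction.\hfill$\square$\\

The consequence for kernels drawn in \cite{Kalmes} holds for this example too. By \cite[Proposition 8.3]{Bonet}, the kernel of a surjective $P(D)$ on $\mathscr{D}'(X)$ has $(P\Omega)$ precisely when $P^+(D)$ is surjective. For hypoelliptic $P$ this kernel is the Fr\'echet--Schwartz space of smooth zero solutions, for which $(P\Omega)$ is the same as $(\Omega)$; see \cite{Bonet} and \cite[Section 1]{Kalmes19}. So $\Box^2-\partial_d^3$ maps $C^\infty(X)$ onto itself, and its kernel fails $(\Omega)$.

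\end{document}
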